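# A short proof of the turning point principle for relativistic stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadžić and Lin proved that, along the family of static spherical Einstein–Euler stars, the number $n^u(\kappa)$ of growing radial modes changes only at extrema of the mass, according to the bending of the mass–radius curve, and tends to infinity with the central redshift parameter $\kappa$. We give an elementary proof under the same hypotheses. The turning point rule follows from one observation: the Prüfer angle that counts the growing modes is a tangent angle of the mass–radius curve. The divergence follows from one Riccati inequality, which replaces the theory of the mass–radius spiral. It gives the stronger bound $n^u(\kappa)\ge \kappa/2000-2$, with constants independent of the equation of state.

## 1. Introduction

### 1.1 The stars

As in [HL], the equation of state $p=P(\rho)$ satisfies:

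- **(P1)** $P\in C^1[0,\infty)$, $P(0)=0$, and $P'>0$ on $(0,\infty)$.
- **(P2)** Near $0$, $P(\rho)=k\rho^\gamma(1+f(\rho))$ with $k>0$, $\frac43<\gamma<2$, $f\in C^1$ and $f(0)=0$.
- **(P3)** $P$ is invertible on $[0,\infty)$, and $|p-c_s^2\rho|\le c_2p^{1/2}$ for some $0<c_s\le1$ and $c_2>0$.
- **(P4)** $P'\le 1$. In particular $p\le\rho$.

Let $g$ be the inverse of $\rho\mapsto\int_0^\rho \frac{P'(s)}{s+P(s)}\,ds$, extended by zero to negative arguments. Put $\rho=g(y)$ and $p=P(\rho)$. Then $dp/dy=\rho+p$, and $g'(y)=(\rho+p)/P'(\rho)$ for $y>0$. Since $\gamma<2$, we have $g\in C^1(\mathbb R)$. The static equations are

$$
m'=4\pi r^2\rho,\qquad y'=-F(r,m,y):=-\frac{m+4\pi r^3p}{r(r-2m)},\qquad m(0)=0,\quad y(0)=\kappa. \tag{1}
$$

For each $\kappa>0$ there is a unique solution on $[0,\infty)$, it satisfies $2m<r$ for $r>0$, and $y$ has exactly one zero $R=R(\kappa)$ [RR]. This existence theorem defines the family, and it is the only result about stars that we quote. The mass is $M(\kappa)=m(R)$. Primes on $M$, $R$ and $M/R$ denote $d/d\kappa$.

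The metric coefficients are given by $e^{-2\lambda}=1-2m/r$ and $\mu=y(\infty)-y$. By (1),

$$
\mu'+\lambda'=4\pi re^{2\lambda}(\rho+p),\qquad 1+2r\mu'=e^{2\lambda}(1+8\pi r^2p), \tag{2}
$$

and $\mu+\lambda=0$ for $r\ge R$. We use three coefficients, all positive on $(0,R)$:

$$
a=4\pi r^2e^{-\mu-\lambda}g'(y),\qquad b=\frac{e^{\mu+3\lambda}(1+2r\mu')}{r^2},\qquad c=\frac{e^{3\lambda-\mu}}{4\pi r^2(\rho+p)}.
$$

### 1.2 The linearized flow

Let $\mathcal X$ and $\mathcal Y$ be the $L^2$ spaces of radial functions on the ball of radius $R$, with weights $e^{\mu+\lambda}/g'(y)$ and $1$ respectively. The linearized Einstein–Euler system of [HLR, HL] is

$$
\partial_t\sigma=A\xi,\qquad \partial_t\xi=-A'L\sigma,\qquad(\sigma,\xi)\in\mathcal X\times\mathcal Y, \tag{3}
$$

where

$$
A\xi=-\frac1{r^2}\Big(r^2e^{(\mu-3\lambda)/2}(\rho+p)^{1/2}\xi\Big)',\qquad
L\sigma=\frac{e^{\mu+\lambda}}{g'(y)}\,\sigma-\int_r^\infty b\,u_\sigma\,ds .
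$$

Here $u_\sigma(r)=4\pi\int_0^{\min(r,R)}s^2\sigma\,ds$. The domain of $A$ is $\{\xi\in\mathcal Y:A\xi\in\mathcal X\}$, and $A'$ is the dual of $A$. (In [HL], $A$ is also written with the baryon density in place of $e^\mu(\rho+p)$. The two differ by a constant factor, which only rescales time.)

A *growing mode* is an eigenvector of (3) whose eigenvalue has positive real part. Let $n^u(\kappa)$ be the number of linearly independent growing modes.

### 1.3 The theorem

**Theorem.** *Assume (P1)–(P4). Then $\kappa\mapsto(R,M)$ is a $C^1$ curve with nonvanishing tangent, and the following hold.*

**(a)** *The number $n^u$ is locally constant where $M'\neq0$. If $M$ has no local extremum in an open interval, then $n^u$ has the same value at all points of that interval where $M'\ne0$.*

**(b)** *If $M'(\kappa_0)=0$, then for all $\kappa$ near $\kappa_0$,*

$$
n^u(\kappa)=n^u(\kappa_0)+\begin{cases}1&\text{if }M'(\kappa)R'(\kappa)>0,\\0&\text{otherwise.}\end{cases}
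$$

*So, as $\kappa$ increases through $\kappa_0$, one growing mode is gained if $M'R'$ changes sign from $-$ to $+$, and one is lost if it changes from $+$ to $-$.*

**(c)** *For all $\kappa>0$ we have $n^u(\kappa)\ge\kappa/2000-2$. In particular $n^u(\kappa)\to\infty$ as $\kappa\to\infty$.*

With $R$ on the horizontal axis, $M'R'$ has the sign of the slope of the curve. Thus a mode is gained at a counterclockwise bend and lost at a clockwise bend.

Parts (a) and (b), together with the limit in (c), are the main theorem of [HL]. As in the proof given there, a "change" of $n^u$ compares the values on the two sides of a point. Part (b) also gives the value at the critical point itself, and it allows degenerate and non-isolated critical points.

### 1.4 Previous work

The principle was formulated by Zel'dovich [Z] and Wheeler [HTWW]; see also [BTM]. The Sturm–Liouville form of the pulsation problem is due to Chandrasekhar [C]. Lin and Zeng [LZ] proved the Newtonian principle using their theory of separable Hamiltonian systems. Hadžić, Lin and Rein [HLR] carried this framework over to relativity, and Hadžić and Lin [HL] proved the full relativistic principle.

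The proof in [HL] passes to a reduced Schrödinger-type operator $\Sigma_\kappa$ and writes $n^u$ as its Morse index minus a winding index. It studies the Newtonian limit and the kernel of $\Sigma_\kappa$. It then uses eigenvalue perturbation to show that the jumps of the two indices cancel at critical points of $M/R$. For the limit $n^u\to\infty$ it cites results on the infinite mass–radius spiral, including [M, HRU].

Recently Lam [La] treated Newtonian liquid stars, and Hao and Xu [HX] treated relativistic liquid stars. Both avoid the winding index and use the $\kappa$-derivative of the family as a zero-frequency solution, as we do. They state the gain/loss rule at nondegenerate extrema, and they handle high densities through a limiting planar dynamical system. Their stars have positive surface density, so their results do not cover the present case.

### 1.5 What is new

1. We prove the exact formula $n^u=\lceil\Theta/\pi\rceil-1$, where $\Theta$ is a continuous angle of the tangent $(R',M')$ with its first component rescaled by a positive factor. Parts (a) and (b) follow at once. No reduced operator, Newtonian limit or eigenvalue perturbation is needed.
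2. We prove (c) by a pointwise inequality inside a single star. No limiting solution, phase-plane analysis or spiral theorem is needed. To my knowledge the universal linear bound is new. Hypotheses (P3) and (P4) enter only through the existence of the family and the inequality $p\le\rho$. The constant $2000$ is not optimized.

Sections 2–4 contain the whole proof. Section 5 recovers two companion results: the index formula of [HL], and stability for small $\kappa$. We do not discuss the exponential trichotomy or the Einstein–Vlasov application in [HL].

The counting tools are the classical ones of Sturm, Jacobi and Prüfer. Section 4 was suggested by the work of Cabré and Capella [CC], whose estimates for stable radial solutions of $-\Delta u=f(u)$ do not depend on $f$. It also uses a quantity from Bondi's study of $m/r$ [Bo] and a version of Buchdahl's inequality [Bu].

## 2. Growing modes are counted by the zeros of $\partial_\kappa m$

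Let $\mathcal H$ be the space of absolutely continuous functions $u$ on $[0,R]$ with

$$
u(0)=u(R)=0,\qquad \|u\|_{\mathcal H}^2=\int_0^R \frac{u'^2}{a}\,dr<\infty .
$$

In the coordinate $\int_0^ra$ this is the space $H^1_0$ of a bounded interval. In particular $C_c^1(0,R)$ is dense in it. The *index* of a quadratic form is the largest dimension of a subspace on which it is negative definite.

**Lemma 1.** *The eigenvalues of (3) are discrete and of finite multiplicity, and $n^u$ is the index on $\mathcal H$ of*

$$
q(u)=\int_0^R\Big(\frac{u'^2}{a}-bu^2\Big)\,dr .
$$

*Proof.* Substitute $u=-4\pi r^2e^{(\mu-3\lambda)/2}(\rho+p)^{1/2}\xi$. Then

$$
A\xi=\frac{u'}{4\pi r^2},\qquad \|\xi\|_{\mathcal Y}^2=\int_0^Rcu^2\,dr,\qquad\|A\xi\|^2_{\mathcal X}=\int_0^R\frac{u'^2}a\,dr .
$$

If both integrals are finite, then $u'\in L^1$, so $u$ has limits at $0$ and $R$. These limits vanish, because $c$ is not integrable at either end: $c\asymp r^{-2}$ near $0$, and $\rho+p=O(R-r)$ near $R$. Thus $u\in\mathcal H$.

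Conversely, if $u\in\mathcal H$, then

$$
u(r)^2\le\|u\|_{\mathcal H}^2\min\Big\{\int_0^ra,\ \int_r^Ra\Big\}.
$$

The first integral is $O(r^3)$. The second is $O(\rho(r))$ near $R$, because $\rho'=g'(y)y'$ and $y'(R)<0$. Hence $cu^2\le C\|u\|_{\mathcal H}^2$ pointwise. So the domain of $A$ corresponds exactly to $\mathcal H$. Weak convergence in $\mathcal H$ implies pointwise convergence, so the embedding $\mathcal H\subset L^2(c\,dr)$ is compact by dominated convergence.

For $\sigma=A\xi$ we have $u_\sigma=u$ on $[0,R]$ and $u_\sigma=0$ outside. One integration by parts gives $\langle LA\xi,A\xi\rangle=q(u)$. Since $b\le Cc$, this form is closed and bounded below. Its operator $A'LA$ is therefore self-adjoint with compact resolvent.

An eigenvector of (3) with eigenvalue $\Lambda\neq0$ is exactly a pair $(A\xi/\Lambda,\xi)$ with $A'LA\xi=-\Lambda^2\xi$. So these eigenvalues are discrete, and $n^u$ is the number of negative eigenvalues of $A'LA$, which is the index of $q$. Finally, $A$ is injective and its range consists of the densities of mean zero. Hence the kernel of (3) has dimension at most $1+\dim\ker A'LA$. ∎

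We now differentiate the family in $\kappa$. Near the centre, $y$ is a fixed point of $y\mapsto\kappa-\int_0^rF\,ds$, where $m=4\pi\int_0^rs^2g(y)\,ds$. On a bounded subset of $C[0,\delta]$ with $\delta$ small, this map is $C^1$ and its derivative has norm $O(\delta^2)$. The implicit function theorem, followed by ordinary ODE theory for $r\ge\delta$, shows that $y$ and $m$ are $C^1$ in $(r,\kappa)$. Since $y'(R)<0$, the functions $R$ and $M$ are $C^1$ as well. Put

$$
v=\partial_\kappa y,\qquad z=e^{\mu+\lambda}v,\qquad w=\partial_\kappa m .
$$

By (2),

$$
F_y=\mu'+\lambda',\qquad F_m=\frac{1+8\pi r^2p}{(r-2m)^2}=e^{-\mu-\lambda}b .
$$

Differentiating (1) therefore gives

$$
w'=az,\qquad z'=-bw,\qquad w(0)=0,\quad z(0)>0. \tag{4}
$$

By uniqueness for linear systems, $(z,w)$ never vanishes. Let $\theta(r,\kappa)$ be the continuous argument of $z+iw$ with $\theta(0,\kappa)=0$. It is jointly continuous, and

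$$
\theta'=a\cos^2\theta+b\sin^2\theta . \tag{5}
$$

So $\theta$ increases strictly on $[0,R]$, from $0$ to the value $\Theta(\kappa):=\theta(R(\kappa),\kappa)$.

**Lemma 2.** *The number $n^u$ equals the number of zeros of $w$ in $(0,R)$. Equivalently,*

$$
n^u(\kappa)=\#\{k\ge1:\ k\pi<\Theta(\kappa)\}=\lceil\Theta(\kappa)/\pi\rceil-1. \tag{6}
$$

*Proof.* This is Sturm's theorem; we give the proof because both endpoints are singular. By (5) there are finitely many zeros $r_1,\dots,r_n$, and by (4) they are simple. Away from them, (4) gives

$$
\frac{u'^2}a-bu^2=\Big(\frac{zu^2}{w}\Big)'+\frac1a\Big(u'-\frac{azu}w\Big)^2 .
$$

If $u\in C^1_c(0,R)$ vanishes at every $r_i$, then $zu^2/w\to0$ at every $r_i$, and integration gives $q(u)\ge0$. These are $n$ linear conditions on a dense subspace, so the index is at most $n$.

Now let $w_i=w\mathbf 1_{(0,r_i)}\in\mathcal H$. For every $u\in\mathcal H$,

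$$
q(w_i,u)=\int_0^{r_i}(zu)'\,dr=z(r_i)u(r_i).
$$

In particular $q(w_i,w_k)=0$. Choose $\phi_k\in C_c^1(0,R)$ with $z(r_i)\phi_k(r_i)=\delta_{ik}$. Then

$$
q(w_i-\varepsilon\phi_i,\ w_k-\varepsilon\phi_k)=-2\varepsilon\delta_{ik}+O(\varepsilon^2).
$$

This matrix is negative definite for small $\varepsilon>0$, so the index is at least $n$. ∎

## 3. Proof of (a) and (b)

Differentiate the identities $y(R(\kappa),\kappa)=0$ and $M(\kappa)=m(R(\kappa),\kappa)$. Since $\rho$ and $\mu+\lambda$ vanish at the surface, we obtain

$$
(z,w)\big|_{r=R}=\Big(\frac{M}{R(R-2M)}\,R',\ M'\Big). \tag{7}
$$

Hence $(R',M')\ne(0,0)$. Moreover $\cos\Theta$ has the sign of $R'$, and $\sin\Theta$ has the sign of $M'$. Recall that $\Theta$ is continuous.

**(a)** If $M'\neq0$, then $\Theta\notin\pi\mathbb Z$, so (6) is locally constant. If $M$ has no local extremum in an interval, it is monotone there. Then $\sin\Theta$ does not take both signs, so $\Theta$ stays in a single interval $[k\pi,(k+1)\pi]$. By (6), $n^u=k$ wherever $M'\ne0$.

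**(b)** Here $\Theta(\kappa_0)=k\pi$ for some $k$, and $n^u(\kappa_0)=k-1$. For nearby $\kappa$ we have $|\Theta-k\pi|<\pi/2$. By (6), $n^u=k$ if $\Theta>k\pi$, and $n^u=k-1$ otherwise. In this range $\Theta>k\pi$ is equivalent to $\sin\Theta\cos\Theta>0$, that is, to $M'R'>0$. ∎

## 4. Proof of (c)

**Proposition 3.** *On any subinterval of $(0,R)$ where $v=\partial_\kappa y$ does not vanish, $y$ decreases by at most $2000$.*

This implies (c). By (6), $\Theta\le(n^u+1)\pi$. The zeros of $v$ are the points where $\theta\in\frac\pi2+\pi\mathbb Z$, so there are at most $n^u+1$ of them in $(0,R)$. They cut $(0,R)$ into at most $n^u+2$ intervals, and the total decrease of $y$ is $\kappa$. Hence $\kappa\le2000\,(n^u+2)$.

To prove the proposition, we compare neighbouring stars at equal pressure instead of equal radius. The equation of state then drops out of the calculation.

Throughout, $0<r<R$ and a dot denotes $r\partial_r$. Put

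$$
\nu=\dot\mu=-\dot y>0,\qquad\beta=4\pi r^2e^{2\lambda}p,\qquad G=(1+\nu)e^{-\lambda}-1 .
$$

Equations (2) become

$$
\nu=\beta+\tfrac12(e^{2\lambda}-1),\qquad \dot\lambda=4\pi r^2e^{2\lambda}\rho-\tfrac12(e^{2\lambda}-1). \tag{8}
$$

From $\dot p=-(\rho+p)\nu$ we get $\dot\beta=2\beta(1+\dot\lambda)-\nu(\nu+\dot\lambda)$. Differentiating the first equation of (8) then gives

$$
\dot\nu=(1+\nu)\dot\lambda+2\beta-\nu^2,\qquad\text{that is,}\qquad \dot G=e^{-\lambda}(2\beta-\nu^2). \tag{9}
$$

### Step 1. Buchdahl's bounds

We claim that

$$
0\le\beta\le\tfrac34\nu,\qquad 1\le e^\lambda\le3,\qquad \nu\le4(1-e^{-\kappa})\le4. \tag{10}
$$

Since $\rho$ decreases, $4\pi r^3\rho\le3m$. Equivalently, $4\pi r^2e^{2\lambda}\rho\le\frac32(e^{2\lambda}-1)=3(\nu-\beta)$. As $p\le\rho$, this gives the first bound.

By (8) it also gives $\dot\lambda\le e^{2\lambda}-1=2(\nu-\beta)$. Then (9) yields $\dot\nu\le\nu(\dot\lambda+2-\nu)$. So the function $B=\nu/(1+e^\lambda)$ satisfies

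$$
\frac{\dot B}B\le2-\nu+\frac{\dot\lambda}{1+e^\lambda}\le1+e^\lambda-\nu,\qquad\text{that is,}\qquad \dot B\le\nu(1-B).
$$

Thus $e^\mu(1-B)$ is nondecreasing. Since $B(0)=0$, we get $B\le1-e^{-\kappa}<1$. Finally $\frac12(e^{2\lambda}-1)\le\nu\le1+e^\lambda$ gives $e^\lambda\le3$, and (10) follows.

### Step 2. A Riccati identity

Where $v\neq0$, define

$$
Df=\dot f+\frac\nu v\,\partial_\kappa f .
$$

Then $Dr=r$ and $Dy=0$, so $Dp=0$. Since $\dot v=-\partial_\kappa\nu$, we have $(\nu/v)^{\displaystyle\cdot}=(D\nu)/v$. Both $G$ and $\dot G$ are $C^1$ in $(r,\kappa)$ by (9), so the mixed derivatives of $G$ commute. Therefore

$$
(DG)^{\displaystyle\cdot}=D\dot G+\frac{D\nu}{\nu}\,(DG-\dot G). \tag{11}
$$

Write $x=D\lambda$. The definition of $\beta$, together with (8) and (9), gives in turn

$$
\begin{aligned}
D\beta&=2\beta(1+x), & D\nu&=(1+2\nu)x+2\beta,\\
e^\lambda DG&=\nu x+2\beta, & e^\lambda D\dot G&=4\beta+(2\beta+\nu^2)x-2\nu\,D\nu .
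\end{aligned}
$$

In particular $e^\lambda(DG-\dot G)=\nu(x+\nu)$, and (11) becomes

$$
e^\lambda(DG)^{\displaystyle\cdot}=4\beta+(2\beta+\nu^2)x+(x-\nu)D\nu .
$$

Now set $j=DG-\frac32G$. By (8), $e^\lambda G=\beta+\frac12(e^\lambda-1)^2$. Hence

$$
e^\lambda j=\nu x+\tfrac12\beta-\tfrac34(e^\lambda-1)^2, \tag{12}
$$

$$
e^\lambda\, r\partial_r j=W:=(1+2\nu)x^2+(4\beta-\nu-\nu^2)x+\tfrac32\nu^2+(1-2\nu)\beta. \tag{13}
$$

### Step 3. Positivity

Let $N=x^2+\nu^2+\beta$. We claim that $W\ge N/19$ whenever $x\in\mathbb R$, $0<\nu\le4$ and $0\le\beta\le\frac34\nu$. Both sides are affine in $\beta$, so it suffices to check the two endpoints.

For $\beta=0$,

$$
W=\tfrac12N+\Big[(\tfrac12+2\nu)x^2-(1+\nu)\nu x+\nu^2\Big].
$$

The bracket is nonnegative, since its discriminant is $\nu^2(\nu^2-6\nu-1)<0$.

For $\beta=\frac34\nu$,

$$
W=x^2+\tfrac14\nu+\nu\Big[2x^2+(2-\nu)x+\tfrac12\Big].
$$

The bracket is nonnegative, since its discriminant is $(2-\nu)^2-4\le0$. Also $N\le x^2+\frac{19}4\nu$. This proves the claim.

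With $e^\lambda\le3$, we conclude from (13) that

$$
r\partial_rj\ge N/57>0. \tag{14}
$$

### Step 4. Integration

By (8), $0\le e^\lambda-1\le\nu$. So (12) gives

$$
|j|\le\nu|x|+\tfrac34\nu^2+\tfrac12\beta .
$$

Put $Z=N/\nu$. Using $\nu|x|\le x^2+\frac14\nu^2$ and then $\nu^2\le N$, we get

$$
|j|\le N\le Z^2 .
$$

Using Cauchy–Schwarz and (10), we get

$$
j^2\le(2\nu^2+\beta)N\le9\nu N=9\nu^2Z\le144Z .
$$

Hence $1/Z\le h(j):=\min\{|j|^{-1/2},\,144j^{-2}\}$. Combining this with (14),

$$
-y'=\frac\nu r=\frac{N}{rZ}\le57\,h(j)\,\partial_rj .
$$

Since $j$ is strictly increasing, the decrease of $y$ over the interval is at most

$$
57\int_{\mathbb R}h(s)\,ds\le114\Big(\int_0^{25}s^{-1/2}ds+\int_{25}^\infty\frac{144}{s^2}\,ds\Big)=114\Big(10+\frac{144}{25}\Big)<2000 .
$$

This proves Proposition 3 and completes the proof of the Theorem. ∎

## 5. Two complements

Neither result below was used in the proof of the Theorem.

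### 5.1 The index formula

The reduced operator $\Sigma_\kappa$ of [HLR, HL] acts on radial functions $\psi\in\dot H^1(\mathbb R^3)$. In terms of $\phi=e^{\mu+\lambda}\psi$, which ranges over the same space, its quadratic form is

$$
\int_0^\infty\Big(\frac{\phi'^2}b-a\phi^2\Big)dr .
$$

Let $n^-(\Sigma_\kappa)$ be the index of this form. The winding index of [HL] is $i_\kappa=1$ if $M'=0$ or $M'\,(M/R)'>0$, and $i_\kappa=0$ otherwise.

**Proposition 4** ([HL]). *For all $\kappa>0$, $\ n^u(\kappa)=n^-(\Sigma_\kappa)-i_\kappa$.*

*Proof.* For $r\ge R$ we have $m=M$ and $y=\frac12\log(1-2M/R)-\frac12\log(1-2M/r)$. Hence

$$
w=M',\qquad z=-\frac{(M/R)'}{1-2M/R}+\frac{M'}{r-2M}. \tag{15}
$$

Since $(R',M')\ne(0,0)$, the vector $(z,w)$ has a nonzero limit as $r\to\infty$. So $\theta$ has a finite limit $\theta_\infty\ge\Theta>0$. As $w$ is constant outside the star, (6) remains true with $\theta_\infty$ in place of $\Theta$.

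The differential equations in (4) are unchanged by the substitution $(a,b,w,z)\mapsto(b,a,z,-w)$. The proof of Lemma 2 then applies on $(0,\infty)$: the coefficient $b$ is positive, $C_c^1(0,\infty)$ is dense in radial $\dot H^1$, and the boundary term $w\phi$ at $0$ vanishes because $w=O(r^3)$ and $\phi=O(r^{-1/2})$. So $n^-(\Sigma_\kappa)$ is the number of zeros of $z$ in $(0,\infty)$. By (5), $\theta'\ge0$ everywhere and $\theta'>0$ at these zeros. Thus

$$
n^-(\Sigma_\kappa)-n^u=\#\{k\ge1:(k-\tfrac12)\pi<\theta_\infty\}-\#\{k\ge1:k\pi<\theta_\infty\}.
$$

The right side is $1$ if $\sin\theta_\infty=0$ or $\sin\theta_\infty\cos\theta_\infty<0$, and it is $0$ otherwise. By (15) it equals $i_\kappa$. ∎

Together with the discreteness in Lemma 1, this is the second main result of [HL].

### 5.2 The count starts at zero

**Proposition 5.** *For all sufficiently small $\kappa$, $\ n^u(\kappa)=0$.*

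*Proof.* Put $n=e^\mu(\rho+p)$ and $\chi=-e^{2\mu+\lambda}\nu/(4\pi r^3)$. Then $n'=a\chi$, and (2) and (9) give

$$
\chi'+bn=\frac{e^{2\mu+\lambda}}{4\pi r^4}\,(4\nu+\nu^2-2\beta).
$$

Write $u\in C_c^1(0,R)$ as $u=n\zeta$. Then $u'^2/a=n^2\zeta'^2/a+\chi\,(n\zeta^2)'$. Integration by parts gives Chandrasekhar's form of the energy:

$$
4\pi q(u)=\int_0^Re^{3\mu+\lambda}(\rho+p)\Big[P'(\rho)\frac{\zeta'^2}{r^2}-(4\nu+\nu^2-2\beta)\frac{\zeta^2}{r^4}\Big]dr .
$$

Let $\kappa\to0$. By (10) and (8), the functions $\nu$, $\lambda$ and $\mu=-\lambda(R)-y$ tend to $0$ uniformly on the star. By (P2), $(\rho+p)P'(\rho)/p\to\gamma$ uniformly. Since $(\rho+p)\nu=r|p'|$, we obtain

$$
4\pi q(u)\ge(\gamma-o(1))\int_0^R\frac{p\,\zeta'^2}{r^2}\,dr-(4+o(1))\int_0^R\frac{|p'|\zeta^2}{r^3}\,dr,
$$

with $o(1)$ independent of $\zeta$. Another integration by parts gives

$$
\int_0^R\frac{p\,\zeta'^2}{r^2}\,dr-3\int_0^R\frac{|p'|\zeta^2}{r^3}\,dr=\int_0^R\frac p{r^2}\Big(\zeta'-\frac{3\zeta}r\Big)^2dr\ge0 .
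$$

Since $3\gamma>4$, it follows that $q\ge0$ for small $\kappa$. ∎
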